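# Sharp deviation bounds for spectral density estimates of high-dimensional functional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the lag-window estimator, with bandwidth $m$, of the spectral density of a $p$-variate functional time series of length $n$ with $q>4$ moments. The best known bounds on its uniform stochastic error contain the heavy-tail term $m(np^2)^{2/q}/n$. We show that, when the physical dependence exponent satisfies $\alpha>1/2-1/q$ and $m\log(pm)\lesssim n$, the exact worst-case order of the error is
$$\sqrt{m\log(2pm)/n}+(np)^{2/q}/n .$$
Thus the heavy-tail term does not depend on the bandwidth, and $p^2$ is replaced by $p$. For every smaller $\alpha>0$ we determine the order up to logarithmic factors. The upper bounds follow from a new inequality for general bilinear forms.

## 1. Setting and previous results

Let $H$ be a separable Hilbert space, complexified if it is real. We write $|\cdot|$ for Hilbert norms. For $H=L_2[0,1]$, the norm of $H\otimes H$ is the Hilbert–Schmidt norm. For a random element put $\|V\|_r=(\mathbb E|V|^r)^{1/r}$, and for a sequence put $|x|_u=(\sum_s|x_s|^u)^{1/u}$.

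Let $(\varepsilon_i)_{i\in\mathbb Z}$ be independent. For $t\le n$ and $j\le p$, let $X_{tj}$ be a centered $H$-valued function of $(\varepsilon_i)_{i\le t}$, and write $X_j=(X_{tj})_{t=1}^n$. Let $V^{(i)}$ be $V$ with $\varepsilon_i$ replaced by an independent copy $\varepsilon_i'$, and put $D_iV=V-V^{(i)}$.

Fix $q>4$ and $\alpha>0$. The physical dependence coefficients of Wu [12] are
$$d_{l,j}=\max_t\|D_{t-l}X_{tj}\|_q,\qquad \omega_l=\max_t\big\|\max_j|D_{t-l}X_{tj}|\big\|_q .$$
As in Li, Qiao, Wu and Dette [8], set
$$\Phi=\max_j\sup_{k\ge0}\Big((k+1)^\alpha\sum_{l\ge k}d_{l,j}\Big)^2,\qquad \mathcal M=\sup_{k\ge0}\Big((k+1)^\alpha\sum_{l\ge k}\omega_l\Big)^2 .$$
We assume $0<\Phi<\infty$. Stationarity is not needed. Unless stated otherwise, constants, including those in $\lesssim$, depend only on $q$ and $\alpha$.

For an integer $1\le m<n/3$ and a real kernel with $|\mathsf k|\le1$, define
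$$\hat\Sigma^{(h)}_{jk}=\frac1{n-|h|}\sum_{1\le t,\,t+h\le n}X_{tj}\otimes X_{t+h,k},\qquad 
\hat f_{\theta,jk}=\frac1{2\pi}\sum_{|h|\le m}\mathsf k(h/m)e^{-\mathrm ih\theta}\hat\Sigma^{(h)}_{jk},$$
$$\Delta=\sup_\theta\max_{j,k}|\hat f_{\theta,jk}-\mathbb E\hat f_{\theta,jk}| .$$

Put $L=\log(20pm/\delta)$. Theorem 3.4 of [8] says that, for stationary series, with probability at least $1-\delta$,
$$\frac\Delta\Phi\lesssim\sqrt{\frac{mL}n}+\frac mn\Big(\frac{np^2}\delta\Big)^{2/q}+\mathbf 1_{\{\alpha\le\frac12-\frac2q\}}\frac{m^{1/2+2/q}}{n^{1/2+\alpha}}\Big(\frac{p^2}\delta\Big)^{2/q}.\tag{1}$$
A second version replaces $\Phi$ by $\mathcal M$ and $p^2$ by $(\log p)^{5q/4}$. Theorem 3.1 of [8] is the analogue for $\hat\Sigma^{(h)}$, with heavy-tail term $(1+|h|)^{1/2-2/q}(np^2/\delta)^{2/q}/n$.

These results extend those of Zhang and Wu [16] for $H=\mathbb R$, which followed Xiao and Wu [14]. The most recent bound I know of under these assumptions is Proposition 3.1 of Wang, Shen and Zhou [11]. It treats smoothed periodograms for $H=\mathbb R$ and has the same order as (1), with extra logarithms in boundary cases.

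For linear forms, the Nagaev inequalities of [9, 13] change form at $\alpha=1/2-1/q$; see Jirak and Wu [6, §8.1] for sharpness. Robust autocovariance estimators are studied in [15], under geometric decay of dependence.

## 2. New results

Let $\mathbb A(n,m)$ be the set of complex $n\times n$ matrices $A=(a_{st})$ with $|a_{st}|\le1$ whose absolute row and column sums are at most $m$. Put $Q_A(x,y)=\sum_{s,t}a_{st}\,x_s\otimes y_t$, and
$$\lambda_m=\begin{cases}1,&\alpha>\frac12-\frac1q,\\ \log(2m),&\alpha=\frac12-\frac1q,\\ m^{1/2-1/q-\alpha},&\alpha<\frac12-\frac1q,\end{cases}\qquad\qquad \chi=\mathbf 1_{\{\alpha\le\frac14-\frac1q\}} .$$

**Theorem 1.** Let $1\le m\le n$ and $0<\delta<1$. Let $\mathcal A\subset\mathbb A(n,m)$ satisfy $1\le|\mathcal A|\le(2n)^3$. Put $L=\log(ep|\mathcal A|/\delta)$ and $\xi=\Gamma\delta^{-1/q}$, where $\Gamma=p^{1/q}$. With probability at least $1-\delta$,
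$$\max_{A\in\mathcal A}\max_{j,k}|Q_A(X_j,X_k)-\mathbb EQ_A(X_j,X_k)|\lesssim\Phi\Big[\sqrt{nmL}+mL+\lambda_m^2n^{2/q}\xi^2+\chi\sqrt m\,n^{1/2-\alpha}L^{3/2}\xi\Big].$$
There is $c_0=c_0(q,\alpha)>0$ such that, if $L\le n^{c_0}$, the bound also holds with $\Gamma$ equal to
$$\Gamma_*=\sqrt{(\mathcal M/\Phi)\log(ep)}\;\Big(1+\frac{\log p}{\log(2n)}\Big).$$

**Corollary 2.** With $L=\log(20pm/\delta)$, with probability at least $1-\delta$,
$$\frac\Delta\Phi\lesssim\sqrt{\frac{mL}n}+\frac{mL}n+\frac{\lambda_m^2}n\Big(\frac{np}\delta\Big)^{2/q}+\chi\sqrt{\frac mn}\,\frac{L^{3/2}}{n^{\alpha}}\Big(\frac p\delta\Big)^{1/q}.\tag{2}$$
If $L\le n^{c_0}$, then $p^{1/q}$ may be replaced by $\Gamma_*$.

*Proof.* We have $\hat f_{\theta,jk}=Q_{A(\theta)}(X_j,X_k)/(\pi n)$, where, with $h=t-s$,
$$a_{st}(\theta)=\frac{n}{2(n-|h|)}\,\mathsf k(h/m)\,e^{-\mathrm ih\theta}\,\mathbf 1_{\{|h|\le m\}} .\tag{3}$$
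These matrices lie in $\mathbb A(n,3m)$. By Bernstein's inequality, the supremum of the norm of a vector-valued trigonometric polynomial of degree $m$ is at most twice its maximum over $7m$ equally spaced points. Apply Theorem 1 to these $7m$ matrices. ∎

For $\alpha>1/2-1/q$, (2) gives
$$\mathbb P(\Delta>\Phi x)\le C\,p\,n^{1-q/2}x^{-q/2}+Cpm\exp\{-c(n/m)\min(x,x^2)\}.$$
The polynomial term is smaller than the one in [8] by the factor $p\,m^{q/2}$. For all $q$ and $\alpha$, the right side of (2) is at most a constant times the right side of (1).

The next theorem shows that (2) is sharp.

**Theorem 3.** Suppose $\dim H\ge2$, $\mathsf k(0)=1$, and $\mathsf k$ is continuous at $0$. There are $c,\delta_0>0$, depending only on $q,\alpha,\mathsf k$, with the following property. Let $p\ge1$, $1\le m<n/3$ and $\delta\le\delta_0$. Put $L=\log(20pm/\delta)$ and $L_n=\log(np/\delta)$. Let $x$ be any one of
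$$x_1=\sqrt{\frac{mL}n}\ \ (\text{if } mL\le n),\qquad x_2=\frac1n\Big(\frac{np}\delta\Big)^{2/q},$$
$$x_3=\frac{m^{1-2/q-2\alpha}}{L_n^4}\,x_2,\qquad x_4=\frac{1}{L_n^2\,n^\alpha}\sqrt{\frac mn}\Big(\frac p\delta\Big)^{1/q}.$$
Then some stationary process with i.i.d. innovations and $\Phi\le1$ satisfies $\mathbb P(\Delta\ge cx)\ge\delta$.

So, when $mL\le n$, the bound (2) is optimal up to constants for $\alpha>1/2-1/q$. For all other $\alpha$ it is optimal up to powers of $L_n$; I do not determine those powers. The lower bounds concern the lag-window estimator, not all estimators.

**Admissible dimension.** Let $\alpha>1/2-1/q$ and $m\log(2pm)=o(n)$. The Gaussian rate $\sqrt{m\log(2pm)/n}$ holds uniformly over $\Phi\le1$ if and only if
$$p\lesssim n^{q/4-1}\{m\log(2pm)\}^{q/4}.$$
For $q=8$ and $m=n^{1/3}$, ignoring logarithms, this allows $p\le n^{5/3}$. The bound (1) allows $p\le n^{1/6}$.

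**The joint measure $\mathcal M$.** Let $\alpha>1/2-1/q$ and let $p/\delta$ be at most polynomial in $n$. The version with $\Gamma_*$ replaces the heavy-tail factor $\mathcal M\,m(\log p)^{5/2}$ of [8] by $\mathcal M\log(ep)$, and it replaces $\mathcal M$ by $\Phi$ in the Gaussian term. For much larger $p$ our logarithmic factor can exceed $(\log p)^{5/2}$, but it is always $O(\log^3(ep))$.

**Autocovariances.** Take $m=1$ in Theorem 1. For any set $\mathcal H$ of lags $|h|\le n/2$, with $L=\log(ep|\mathcal H|/\delta)$, we get with probability at least $1-\delta$
$$\max_{h\in\mathcal H}\max_{j,k}|\hat\Sigma^{(h)}_{jk}-\mathbb E\hat\Sigma^{(h)}_{jk}|\lesssim\Phi\Big[\sqrt{\frac Ln}+\frac1n\Big(\frac{np}\delta\Big)^{2/q}+\chi\frac{L^{3/2}}{n^{1/2+\alpha}}\Big(\frac p\delta\Big)^{1/q}\Big].$$
This improves Theorem 3.1 of [8]. The heavy-tail term depends neither on the lags nor on their number.

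**Smoothed periodograms.** The bound (2) also holds for the estimator of [11] when its lag weights are $O((1+|h|/m)^{-\nu})$ with $\nu>1$. The constant then also depends on the kernel. To see this, split the lags into $|h|\le m$ and the shells $2^{k-1}m<|h|\le2^km$. Apply the proof of Corollary 2 to piece $k$ with $\delta/(2(k+1)^2)$ in place of $\delta$. That piece contributes $O(2^{k(1-\nu)}(k+1)^2)$ times the right side of (2), which is summable.

**Method.** Earlier proofs split the quadratic form into blocks and take a union bound over frequencies and pairs of coordinates. We instead split each series into a light part and a spike part. The spike part is bounded in sequence norms that do not involve $A$, so the union bound applies only to the light part.

Dyadic approximation by finitely many innovations comes from [9, 13, 16], and truncation goes back to Fuk and Nagaev. Here the innovations are selected by their influence as well as by their lag, and read-$K$ families [4] replace independent blocks.

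## 3. Tools

Write $P_iV=\mathbb E[V\mid\varepsilon_k,k\le i]-\mathbb E[V\mid\varepsilon_k,k<i]$. Let $\mathbb E'$ denote expectation over the copies $\varepsilon'$ only. A family $(V_s)$ is *read-$K$* if each $V_s$ is a function of $(\varepsilon_i)_{i\in I_s}$, where the sets $I_s$ are finite and each $i$ lies in at most $K$ of them.

We use four known inequalities.

**(B)** (Burkholder [2].) For Hilbert-valued martingale differences $(m_i)$ and $r\ge2$, the quantities $\|\sum m_i\|_r$ and $\|(\sum|m_i|^2)^{1/2}\|_r$ are within a factor $r$ of each other.

**(P)** (Pinelis [10, Theorem 4.1], in the form of [8, Lemma B.1].) For $H^p$-valued martingale differences,
$$\Big\|\max_j\Big|\sum_im_{ij}\Big|\Big\|_q\lesssim\sqrt{\log(ep)}\,\Big(\sum_i\big\|\max_j|m_{ij}|\big\|_q^2\Big)^{1/2}.$$

**(ES)** (Boucheron, Bousquet, Lugosi and Massart [1, Theorem 2].) Let $\phi\ge0$ be a bounded function of finitely many $\varepsilon_i$, and put $\mathcal V(\phi)=\mathbb E'\sum_i(D_i\phi)_+^2$. For $r\ge2$,
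$$\|\phi\|_r\le\mathbb E\phi+2\sqrt r\,\|\mathcal V(\phi)^{1/2}\|_r .$$

**(F)** (Finner [3].) A nonnegative read-$K$ family satisfies $\mathbb E\prod_sV_s\le\prod_s\|V_s\|_K$.

For $A\in\mathbb A(n,m)$, the entry bound and Cauchy–Schwarz give
$$\sum_{s,t}|a_{st}||x_s||y_t|\le\min\big\{|x|_1|y|_1,\ \sqrt m\,|x|_1|y|_2,\ \sqrt m\,|x|_2|y|_1,\ m|x|_2|y|_2\big\}.\tag{4}$$

**Lemma 4.** Let $(V_s)$ be nonnegative and read-$K$. Put $S=\sum_sV_s$ and suppose $\mathbb ES\le\eta$.

(a) If $V_s\le b$ for all $s$, then $\|(S-ex\eta)_+\|_r\le rKb/\log x$ for $r\ge1$ and $x\ge e$. In particular, $\|S\|_r\le e^2\eta+rKb$.

(b) For $v>1$, $\|S\|_v\le C_v\{\eta+(K^{v-1}\sum_s\mathbb EV_s^v)^{1/v}\}$.

*Proof.* If $V_s\le b$, then (F) and convexity give $\mathbb Ee^{yS/(Kb)}\le\exp\{(e^y-1)\eta/(Kb)\}$ for $y\ge0$. Taking $e^y=z/\eta$ yields
$$\mathbb P(S>z)\le(e\eta/z)^{z/(Kb)}\qquad(z\ge\eta).$$
For $z\ge ex\eta$ the right side is at most $x^{-z/(Kb)}$. This proves (a).

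For (b), let $z\ge e\eta$ and split each $V_s$ at $b=z/((v+1)K)$. The last display and Markov's inequality give
$$\mathbb P(S>2z)\le(e\eta/z)^{v+1}+z^{-1}\sum_s\mathbb E\big[V_s\mathbf 1_{\{(v+1)KV_s>z\}}\big].$$
Multiply by $z^{v-1}$ and integrate. ∎

The next lemma is a Marcinkiewicz–Zygmund inequality for double sums.

**Lemma 5.** Let $(I_s)$ and $(I'_t)$ be finite families of finite sets. Suppose each $i$ lies in at most $K$ of the $I_s$ and in at most $K'$ of the $I'_t$. Let $W_{st}$ be a bounded Hilbert-valued function of $(\varepsilon_i)_{i\in I_s\cup I'_t}$. Put $F=\sum_{s,t}W_{st}$, $G_s=\sum_tW_{st}$ and $G'_t=\sum_sW_{st}$. For $r\ge2$,
$$\|F-\mathbb EF\|_r\le2r^2\Big(\sqrt K\,\big\||G|_2\big\|_r+\sqrt{K'}\,\big\||G'|_2\big\|_r+\sqrt{KK'}\,\big\||W|_2\big\|_r\Big).$$
For a bounded Hilbert-valued read-$K$ family $(V_s)$, we also have
$$\Big\|\sum_s(V_s-\mathbb EV_s)\Big\|_r\le2r^2\sqrt K\,\big\||V|_2\big\|_r .$$

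*Proof.* We have $P_iW_{st}=0$ unless $i\in I_s\cup I'_t$. By inclusion–exclusion,
$$P_iF=\sum_{s:\,i\in I_s}P_iG_s+\sum_{t:\,i\in I'_t}P_iG'_t-\sum_{s,t:\,i\in I_s\cap I'_t}P_iW_{st}.$$
Cauchy–Schwarz gives
$$|P_iF|\le\sqrt K\,|P_iG|_2+\sqrt{K'}\,|P_iG'|_2+\sqrt{KK'}\,|P_iW|_2 .$$
Apply (B) to $F$. Then apply (B) in the other direction to the $\ell^2$-valued variables $G$, $G'$ and $W$. The second claim follows in the same way from $|P_i\sum_sV_s|\le\sqrt K|P_iV|_2$. ∎

## 4. Splitting the series

In Sections 4–6 we normalize $\Phi=1$. The indices $K,K'$ run over the powers of two in $[1,n]$, and $K_*$ is the largest of them. Put
$$\sigma_K(a)=K^{-1/2-a},\qquad\tau_K(a)=\sigma_K(a)(n/K)^{1/q},$$
$$\beta=\min(\alpha/4,1),\qquad\gamma=\min(\alpha/2,\ 1/4-1/q).$$

Call a sequence $U=(U_s)_{s\le n}$ *light* if $U=\sum_KU^K$, where:

- **(L1)** $U^K_s$ is a centered function of $(\varepsilon_{s-l})_{l\in J_K}$, for a set $J_K$ with $|J_K|\le4K$;
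- **(L2)** $\|U_s^K\|_4\lesssim\sigma_K(\beta)$ and $|U^K_s|\lesssim\tau_K(\beta)$;
- **(L3)** $\sum_l\max_s\|D_{s-l}U^K_s\|_4\lesssim K^{-\beta}$.

**Proposition 6.** Let $\Gamma=p^{1/q}$ or $\Gamma=\Gamma_*$. One can write $X_j=U_j+\sum_KR^K_j$, with each $U_j$ light, so that for $u\in\{1,4/3,2\}$,
$$\max_j|R_j^K|_u\lesssim K^{1/u}\big\{\Gamma\tau_K(\alpha)\,\zeta_K+n^{\gamma/2}\tau_K(\alpha/2)\big\}.$$
Here the $\zeta_K$ are nonnegative random variables with $\|\zeta_K\|_q\le1$.

*Proof.* **Step 1: truncation.** Let $Y_s$ be centered with $|Y_s|\le\bar Y_s$, where $(\bar Y_s)_{s\le n}$ is read-$4K$ and $\|\bar Y_s\|_q\lesssim\sigma$. Put $\tau=\sigma(n/K)^{1/q}$. Let $\psi$ be the projection onto the ball of radius $\tau$, and set $T_\tau Y_s=\psi(Y_s)-\mathbb E\psi(Y_s)$. Since $\psi$ is 1-Lipschitz and $\psi(0)=0$,
$$|T_\tau Y_s|\le2\tau,\qquad\|T_\tau Y_s\|_q\le2\|Y_s\|_q,\qquad|D_iT_\tau Y_s|\le|D_iY_s| .$$

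Let $W_s=\bar Y_s\mathbf 1_{\{\bar Y_s>\tau\}}$. Then $|Y_s-T_\tau Y_s|\le W_s+\mathbb EW_s$. Since $n\sigma^q=K\tau^q$,
$$\sum_s\mathbb EW_s^u\lesssim K\tau^u,\qquad\big\||W+\mathbb EW|_u\big\|_q\lesssim K^{1/u}\tau .\tag{5}$$
The first bound uses $W_s^u\le\tau^{u-q}\bar Y_s^q$. The second follows from Jensen's inequality and Lemma 4(b), applied with $V_s=W_s^u$ and $v=q/u$.

**Step 2: one series.** Let $a\in\{\alpha,\alpha/2\}$. Let $(X_s)$ be a centered causal sequence with $\|D_{s-l}X_s\|_q\le d_l$ and $\sum_{l\ge k}d_l\le(k+1)^{-a}$. Put
$$J_K=\{0,\dots,K-1\}\cup\{l:d_l>K^{-1-a}\}.$$
These sets are nested, $|J_K|\le2K$, and $\sum_{l\notin J_K}d_l^2\le K^{-1-2a}$. The argument of this step remains valid for larger nested sets of size at most $4K$.

Write $\mathbb E_JX_s=\mathbb E[X_s\mid\varepsilon_{s-l},\,l\in J]$. Reveal the remaining innovations one at a time. The martingale difference belonging to $\varepsilon_{s-l}$ is a conditional expectation of $D_{s-l}X_s$. Hence (B) gives
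$$\|X_s-\mathbb E_JX_s\|_q\lesssim\Big(\sum_{l\notin J}d_l^2\Big)^{1/2}.\tag{6}$$

Let $Y^K_s=\mathbb E_{J_K}X_s-\mathbb E_{J_{K/2}}X_s$, with $J_{1/2}=\emptyset$. This family is read-$4K$, and $\|Y_s^K\|_q\lesssim\sigma_K(a)$ by (6). Define
$$U^K=T_{\tau_K(a)}Y^K,\qquad R^K=Y^K-U^K .$$
Add the final remainder $X-\mathbb E_{J_{K_*}}X$ to $R^{K_*}$. By Minkowski's inequality, the $\ell^u$ norm of this remainder has $L^q$ norm $\lesssim n^{1/u}\sigma_{K_*}(a)\lesssim K_*^{1/u}\tau_{K_*}(a)$. Together with (5), this gives
$$\big\||R^K|_u\big\|_q\lesssim K^{1/u}\tau_K(a).$$

Properties (L1) and (L2) follow from Step 1. For (L3), split the sum at $l=\lceil\sqrt K\rceil$:
$$\sum_l\max_s\|D_{s-l}U^K_s\|_q\lesssim\sum_l\min\{d_l,\sigma_K(a)\}\lesssim\sqrt K\,\sigma_K(a)+K^{-a/2}\lesssim K^{-\beta}.$$

Apply this construction to each $X_j$ with $a=\alpha$, and use $\|\max_jV_j\|_q\le p^{1/q}\max_j\|V_j\|_q$. This proves the case $\Gamma=p^{1/q}$.

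**Step 3: the case $\Gamma=\Gamma_*$.** Put $\Lambda=\sqrt{\mathcal M\log(ep)}$. First construct the differences $Y^K_{sj}$ using, for every $j$, the same sets
$$J_K^*=\{0,\dots,K-1\}\cup\{l:\omega_l>\sqrt{\mathcal M}\,K^{-1-\alpha}\},\qquad|J_K^*|\le2K .$$
Using (P) in place of (B) gives $\|\max_j|Y^K_{sj}|\|_q\lesssim\Lambda\sigma_K(\alpha)$, and the same bound at $K=K_*$ for the final remainder. Define
$$\hat X_j=\sum_KT_{\Lambda\tau_K(\alpha)}Y^K_j .$$
Apply (5) with $\bar Y_s=\max_j|Y^K_{sj}|$. Since $\Lambda\le\Gamma_*$, it shows that $X_j-\hat X_j$ is a sum of remainders of the required size. It remains to split $\hat X_j$.

Because $J_K^*$ contains $\{0,\dots,K-1\}$, (6) gives $\|Y^K_{sj}\|_q\lesssim K^{-\alpha}$. Therefore, with $\vartheta=\alpha/(2+2\alpha)$,
$$\|D_{s-l}\hat X_{sj}\|_q\lesssim\sum_K\min(d_{l,j},K^{-\alpha})\lesssim d_{l,j}^{1-\vartheta}.$$
Hölder's inequality gives
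$$\sum_{k\le l<2k}d_{l,j}^{1-\vartheta}\le k^{\vartheta-\alpha(1-\vartheta)}=k^{-\alpha/2}.$$
So Step 2 applies to a constant multiple of $\hat X_j$ with $a=\alpha/2$. We apply it with the enlarged sets $J_K\cup J^*_K$.

Conditioning on these sets leaves the summands of $\hat X_{sj}$ of level at most $K$ unchanged. The other summands have total size $\lesssim\Lambda\tau_K(\alpha)$. Hence the new final remainder is zero, and the new differences of level $K$ are bounded by $C\Lambda\tau_K(\alpha)$. The same bound holds for the corresponding variables $W_{sj}$ of Step 1.

Apply Lemma 4(a) to $S_j=\sum_sW_{sj}^u$, with
$$\eta=CK\tau_K(\alpha/2)^u,\qquad x=en^{\gamma/2},\qquad r=q+\log p .$$
Since $p^{1/r}\le e$, we get
$$\big\|\max_j(S_j-ex\eta)_+\big\|_q\lesssim K\{\Lambda\tau_K(\alpha)\}^u\Big(1+\frac{\log p}{\log(2n)}\Big).$$
Also $|\mathbb EW_j|_u\le\eta^{1/u}$. Taking $u$-th roots finishes the proof. ∎

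## 5. Concentration for light sequences

Put $\kappa=1/2-2/q>0$ and $c_0=\beta\kappa/40$. Define
$$N_A(x)=\max\{|Ax|_\infty,\ m^{-1/4}|Ax|_4\}.$$

**Proposition 7.** Let $U,U'$ be light, $A\in\mathbb A(n,m)$, and $2\le r\le2n^{c_0}+\log n$. Then
$$\|Q_A(U,U')-\mathbb EQ_A(U,U')\|_r\lesssim\sqrt{nmr}+mr .\tag{7}$$
If also $r\ge\log n$, then
$$\|N_A(U)\|_r\lesssim(nm)^{1/4}+\sqrt{mr}.\tag{8}$$

We treat the levels above and below $n^{\kappa/8}$ separately.

### 5.1 High levels

Fix $K$ and write $V=U^K$, $\sigma=\sigma_K(\beta)$ and $Z=AV$. By (L2), $\mathbb E|V_s|^4\lesssim\sigma^4$ and $|V_s|^4\lesssim\sigma^4n/K$. Lemma 4(a) gives
$$\big\||V|_4\big\|_{4r}\lesssim\sigma(rn)^{1/4}.\tag{9}$$
We have $\sum_t|a_{st}|^2|V_t|^2\le\sqrt m\,|V|_4^2$. The second part of Lemma 5, at orders $2$ and $r$, gives
$$\mathbb E|Z_s|^2\lesssim Km\sigma^2,\qquad\|Z_s\|_r\lesssim r^{9/4}K^{-\beta}(nm)^{1/4}.\tag{10}$$

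To bound $|Z|_4$, apply Lemma 5 to the $\ell^2(H\otimes H)$-valued array
$$W_{tt'}=(a_{st}a_{st'}V_t\otimes V_{t'})_{s\le n}.$$
Its sum is $F=(Z_s\otimes Z_s)_s$, which has norm $|Z|_4^2$. By (4) and (10),
$$|G|_2,\ |G'|_2\le\sqrt m\,|V|_4|Z|_4,\qquad|W|_2\le m|V|_4^2,\qquad|\mathbb EF|\lesssim\sqrt n\,Km\sigma^2 .$$
Put $z=\||Z|_4\|_{2r}$ and $y=\sqrt{Km}\,\sigma(rn)^{1/4}$. Lemma 5 and (9) give $z^2\lesssim r^2(yz+y^2)$. Hence
$$\big\||AU^K|_4\big\|_{2r}\lesssim r^{9/4}K^{-\beta}n^{1/4}\sqrt m .\tag{11}$$

Next apply Lemma 5 to $W_{st}=a_{st}V_s\otimes V'_t$, where $V'=U'^{K'}$. Now
$$|G|_2\le|V|_4|AV'|_4,\qquad|G'|_2\le|A^{\mathsf T}V|_4|V'|_4,\qquad|W|_2\le\sqrt m\,|V|_4|V'|_4 .$$
Using (9) and (11), we obtain
$$\|Q_A(U^K,U'^{K'})-\mathbb EQ_A(U^K,U'^{K'})\|_r\lesssim r^5(KK')^{-\beta}\sqrt{nm}.$$
For $r\ge\log n$, (10) and (11) also give $\|N_A(U^K)\|_r\lesssim r^3K^{-\beta}(nm)^{1/4}$.

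Since $r^5\lesssim n^{\beta\kappa/8}$, the pairs with $\max(K,K')>n^{\kappa/8}$ contribute $O(\sqrt{nm})$ in total to (7). Likewise, the levels $K>n^{\kappa/8}$ contribute $O((nm)^{1/4})$ to (8).

### 5.2 Low levels

It remains to prove (7) and (8) for
$$Y=\sum_{K\le n^{\kappa/8}}U^K,\qquad Y'=\sum_{K\le n^{\kappa/8}}U'^K .$$
Let $J$ be the union of $\{0\}$ and the lag sets of these levels. Then $\ell=|J|\lesssim n^{\kappa/8}$. Define
$$g_{s,l}=|D_{s-l}Y_s|+|D_{s-l}Y'_s|,\qquad e_l=\frac1\ell+\max_s\|g_{s,l}\|_4,\qquad w_s=\Big(\mathbb E'\sum_{l\in J}e_l^{-3}g_{s,l}^4\Big)^{1/2}.$$

We have $g_{s,l}=0$ for $l\notin J$. By (L2), $g_{s,l}\lesssim n^{1/q}$, and by (L3), $\sum_{l\in J}e_l\lesssim1$. So $(w_s)$ is read-$\ell$, $\mathbb Ew_s^2\lesssim1$, and $w_s\lesssim b:=\ell^2n^{2/q}$. Our choice of parameters gives
$$(r+\log n)^2\,\ell\,b\lesssim\sqrt n .\tag{12}$$

For any nonnegative functions $c_s$ of $\varepsilon$, Hölder's inequality with the weights $e_l$ gives
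$$\mathbb E'\sum_i\Big(\sum_sc_sg_{s,s-i}\Big)^2\lesssim\sum_sc_s^2\,\mathbb E'\sum_{l\in J}\frac{g_{s,l}^2}{e_l}\lesssim\sum_sc_s^2w_s,\qquad\mathbb E'\sum_i\Big(\sum_sg_{s,s-i}\Big)^4\lesssim|w|_2^2 .\tag{13}$$

Let $\mu$ be the largest of the $2n$ sums $\sum_t|a_{st}|w_t$ and $\sum_s|a_{st}|w_s$. Apply Lemma 4(a) to each of them at order $2r+\log n$, and to $\sum_sw_s^2$ at order $r$. By (12),
$$r\|\mu\|_{2r}\lesssim mr+\sqrt n,\qquad\big\||w|_2\big\|_{2r}\lesssim\sqrt n .\tag{14}$$

**Linear forms.** Let $Z=AY'$. The same argument applies with $Y$ in place of $Y'$, or $A^{\mathsf T}$ in place of $A$. We have $Z_s=\sum_{l\in J}\sum_ta_{st}P_{t-l}Y'_t$ and $\|P_{t-l}Y'_t\|_4\le e_l$. Applying (B) for each $l$ gives $\|Z_s\|_4\lesssim\sqrt m$.

Taking $c_t=|a_{st}|$ in (13) gives $\mathcal V(|Z_s|)\lesssim\mu$.

For $|Z|_4$, choose $v_s\ge0$ with $|v|_{4/3}\le1$ and $|Z|_4=\sum_sv_s|Z_s|$. Then
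$$D_i|Z|_4\le\sum_tc_tg_{t,t-i},\qquad c_t=\sum_s|a_{st}|v_s .$$
Let $x\ge0$ with $|x|_2=1$. The numbers $h_s=\sum_t|a_{st}|x_t^2$ satisfy $h_s\le1$ and $\sum_sh_s\le m$. Hence
$$\sum_tc_t\sqrt{w_t}\,x_t\le\sum_sv_s\sqrt{\mu h_s}\le\sqrt\mu\,m^{1/4}.$$
Taking the supremum over $x$ and using (13) gives $\mathcal V(|Z|_4)\lesssim\mu\sqrt m$.

Now (ES) and (14) yield
$$\max_s\|Z_s\|_{2r}+m^{-1/4}\big\||Z|_4\big\|_{2r}\lesssim(nm)^{1/4}+\sqrt{mr}.\tag{15}$$
For $r\ge\log n$, this proves (8).

**The bilinear form.** Put $F=Q_A(Y,Y')$, $Z=AY'$ and $\tilde Z=A^{\mathsf T}Y$. Then
$$D_iF=\sum_sD_iY_s\otimes Z_s+\sum_t\tilde Z_t\otimes D_iY'_t-Q_A(D_iY,D_iY').$$
By (13),
$$\mathbb E'\sum_i|D_iF|^2\lesssim T+\tilde T+|w|_2^2,\qquad T=\sum_sw_s|Z_s|^2,\quad\tilde T=\sum_tw_t|\tilde Z_t|^2 .$$
We have $\mathbb ET\le\sum_s\|w_s\|_2\|Z_s\|_4^2\lesssim nm$, and the same for $\tilde T$. The classical Efron–Stein inequality therefore gives $\mathbb E|F-\mathbb EF|\lesssim\sqrt{nm}$. Applying (ES) to $|F-\mathbb EF|$ gives
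$$\|F-\mathbb EF\|_r\lesssim\sqrt{nm}+\sqrt r\,\big(\|T\|_r+\|\tilde T\|_r+n\big)^{1/2}.\tag{16}$$

We apply (ES) once more, to $T$. Since $D_iw_s\le w_s\mathbf 1_{\{s\in i+J\}}$,
$$D_iT\le2\sum_sw_s|Z_s||D_iZ_s|+\sum_{s\in i+J}w_s|Z_s^{(i)}|^2 .$$
The first term is at most $2\sum_tc_tg_{t,t-i}$, where now $c_t=\sum_s|a_{st}|w_s|Z_s|$. By Cauchy–Schwarz,
$$\sum_tc_t^2w_t\le\mu\sum_{s,t}|a_{st}|w_tw_s|Z_s|^2\le\mu^2T .$$
For the second term, $|D_iZ_s|\lesssim\ell n^{1/q}=\sqrt b$. So that term is at most $Cb\sum_{s\in i+J}(|Z_s|^2+w_s)$. Altogether,
$$\mathcal V(T)\lesssim\mu^2T+\ell^2b^2\big(|Z|_4^4+|w|_2^2\big).$$

By (15), $\||Z|_4^2\|_r\lesssim rm\sqrt n$. Hence (ES) and (14) give
$$\|T\|_r\lesssim nm+\sqrt r\,\|\mu\|_{2r}\|T\|_r^{1/2}+r^{3/2}\ell b\,m\sqrt n .$$
The last term is $O(nm)$ by (12). It follows that $\|T\|_r\lesssim nm+r\|\mu\|_{2r}^2$, and likewise for $\tilde T$. Substituting in (16) and using (14),
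$$\|F-\mathbb EF\|_r\lesssim\sqrt{nmr}+r\|\mu\|_{2r}\lesssim\sqrt{nmr}+mr .$$
This proves (7), and with it Proposition 7. ∎

## 6. Proof of Theorem 1

We may assume $\Gamma\le p^{1/q}$, since otherwise the first assertion implies the second. Take the decomposition of Proposition 6 and define
$$B_1=\max_j\Big(\sum_{K\le m}|R_j^K|_1+m^{1/2}\sum_{K>m}|R_j^K|_2\Big),\qquad B_2=\max_j\Big(\sum_{K\le m}|R_j^K|_1+m^{1/4}\sum_{K>m}|R_j^K|_{4/3}\Big).$$
Let $\mathcal N$ be the maximum of $N_A(U_j)$ and $N_{A^{\mathsf T}}(U_j)$ over $A\in\mathcal A$ and $j\le p$. By (4) and Hölder's inequality, for all $A,j,k$ simultaneously,
$$|Q_A(X_j,X_k)-Q_A(U_j,U_k)|\le B_1^2+2B_2\,\mathcal N .\tag{17}$$

Put $t_K=\xi\tau_K(\alpha)+n^{\gamma/2}\tau_K(\alpha/2)$ and
$$b_1=\sum_KKt_K\min\{1,(m/K)^{1/2}\},\qquad b_2=\sum_KKt_K\min\{1,(m/K)^{1/4}\}.$$
Proposition 6 gives $\|B_i\|_q\lesssim b_i$. Apply Markov's inequality to the two weighted sums of the $\zeta_K$. It shows that, with probability at least $1-\delta/2$, we have $B_1\lesssim b_1$ and $B_2\lesssim b_2$.

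Write $\rho=(nm)^{1/4}$. By the definition of $\gamma$,
$$n^{\gamma/2}\sum_Km^{1/4}K^{3/4}\tau_K(\alpha/2)=n^{\gamma/2}\rho\sum_KK^{-\alpha/2}(K/n)^{1/4-1/q}\lesssim\rho\,n^{-\gamma/4}.\tag{18}$$
Also $K\tau_K(\alpha)=n^{1/q}K^{1/2-1/q-\alpha}$. Summing geometric series gives
$$b_1\lesssim\xi n^{1/q}\lambda_m+\rho,\qquad b_2\lesssim\xi n^{1/q}\lambda_m+\rho+\chi\,\xi\rho\,n^{-\alpha}\log(2n).\tag{19}$$

**The case $L\le n^{c_0}$.** Use (7) with $r=2L$ and (8) with $r=2L+\log n$. Put $N=\rho+\sqrt{m(L+\log n)}$. Then $\|\mathcal N\|_2\lesssim N$. By Markov's inequality and a union bound, with probability at least $1-\delta/2$,
$$\mathcal N\lesssim N,\qquad\max_{A,j,k}|Q_A(U_j,U_k)-\mathbb EQ_A(U_j,U_k)|\lesssim\sqrt{nmL}+mL .$$
The expectation of the right side of (17) is $O(b_1^2+b_2N)$. So, with probability at least $1-\delta$, the maximum in Theorem 1 is
$$\lesssim\sqrt{nmL}+mL+b_1^2+b_2N .$$
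By (19), $b_1^2$ is within the claimed bound. For $b_2N$ we distinguish two cases.

- If $\xi\le n^{\gamma/2}$, then $t_K\le2n^{\gamma/2}\tau_K(\alpha/2)$. By (18), $b_2N\lesssim\rho^2n^{-\gamma/4}\sqrt{L+\log n}\lesssim\sqrt{nmL}$.
- If $\xi>n^{\gamma/2}$, then $\log(2n)\lesssim L$, because $\xi^q\le p/\delta$. Hence $N^2\lesssim\sqrt{nm}+mL$ and $N\lesssim\rho\sqrt L$. By (19),
$$b_2N\lesssim\xi^2n^{2/q}\lambda_m^2+N^2+\chi\,\xi\rho^2n^{-\alpha}L^{3/2}.$$

Both bounds are of the claimed order.

**The case $L>n^{c_0}$ and $\Gamma=p^{1/q}$.** Since $L\le1+3\log(2n)+q\log\xi$, we have $n^3\lesssim\xi$. By (L2), $|U_{sj}|\lesssim n^{1/q}$. So $|Q_A(U_j,U_k)|\lesssim n^3$ and $\mathcal N\lesssim n^2$ hold deterministically. Also $b_2\lesssim\xi n$.

By (17), with probability at least $1-\delta$ the maximum in Theorem 1 is $\lesssim b_1^2+n^3\xi\lesssim b_1^2+\xi^2$. By (19), this is within the claimed bound. ∎

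## 7. Proof of Theorem 3

In this section constants may also depend on $\mathsf k$. Choose $c_1\in(0,1]$ such that $\mathsf k\ge1/2$ on $[-c_1,c_1]$, and put $M=\lfloor c_1m\rfloor$. Then $M+1\asymp m$, and the matrices (3) satisfy $a_{st}(0)\ge1/4$ for $|s-t|\le M$.

Fix orthonormal vectors $\mathbf e_1,\mathbf e_2\in H$. In each example the $p$ coordinate processes are independent copies of one process $(X_t)$. The letters $g,g',g''$ denote independent sequences of i.i.d. standard normal variables, and $\Psi(z)=\mathbb P(g_0\ge z)$. The standard Gaussian facts used below are in [5, 7].

### The term $x_1$

Let $X_t=c(g_t\mathbf e_1+g'_t\mathbf e_2)$, with $c$ small enough that $\Phi\le1$. The $\mathbf e_1\otimes\mathbf e_2$ coefficient of $Q_{A(\theta)}(X,X)$ is $c^2G(\theta)$, where $G(\theta)=g^{\mathsf T}A(\theta)g'$. It has mean zero. It suffices to obtain the lower bound separately with $\log(p/\delta)$ and with $\log m$ in place of $L$.

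The Frobenius norm satisfies $\|A(0)\|_F^2\gtrsim nm$. By the Paley–Zygmund inequality, $|A(0)^{\mathsf T}g|_2^2\ge\|A(0)\|_F^2/2$ with probability at least $1/12$. Conditioning on $g$ gives
$$\mathbb P\big(|G(0)|\ge z\|A(0)\|_F/\sqrt2\big)\ge\Psi(z)/6 .$$
Choose $z$ with $\Psi(z)=12\delta/p$, so that $z\gtrsim\sqrt{\log(p/\delta)}$. The event then occurs in at least one coordinate with probability at least $1-e^{-2\delta}\ge\delta$.

For $\log m$ we may assume that $m$ is large. Let $\theta_k=2\pi k/(2M+1)$. For distinct $k,k'\in\{1,\dots,2M+1\}$, put $B=A(\theta_k)-A(\theta_{k'})$. Orthogonality of the characters on $\{-M,\dots,M\}$ gives $\|B\|_F^2\gtrsim nm$, and $\|B\|_{\rm op}\le6m$. By Gaussian concentration,
$$\mathbb P\big(|B^{\mathsf T}g|_2\le\|B\|_F/4\big)\le e^{-c_2n/m}\le m^{-c_2}$$
for some $c_2\in(0,1]$. The last step uses $mL\le n$.

Keep only the first $\lfloor m^{c_2/4}\rfloor$ frequencies. With probability at least $1/2$ over $g$, the conditionally Gaussian variables $G(\theta_k)$ are pairwise at $L^2$ distance $\gtrsim\sqrt{nm}$. Sudakov's inequality then gives
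$$\mathbb E\big[\max_k|G(\theta_k)|\,\big|\,g\big]\gtrsim\sqrt{nm\log m}.$$
(To reduce to real variables, add the real part to a conditionally independent copy of the imaginary part.) By equivalence of Gaussian moments and Paley–Zygmund, the maximum has this order with probability bounded below. This suffices when $\delta_0$ is small.

### The term $x_2$

Let $\pi_0=4\delta/(np)$ and $B=\pi_0^{-1/q}/2$. Let the $X_t$ be i.i.d., equal to each of $\pm B\mathbf e_1$ with probability $\pi_0/2$, and zero otherwise. Then $\Phi\le1$.

With probability at least $4\delta(1-4\delta)\ge\delta$, exactly one of the $np$ observations is nonzero. For its coordinate $j$,
$$2\pi|\hat f_{\theta,jj}|=B^2/n,\qquad2\pi|\mathbb E\hat f_{\theta,jj}|=B^2\pi_0\le4\delta B^2/n .$$
Hence $\Delta\gtrsim B^2/n\asymp x_2$.

### The terms $x_3$ and $x_4$

Averaging $A(\theta)$ against the Fejér probability kernel gives the matrix $\bar A$ with entries
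$$\bar a_{st}=a_{st}(0)\Big(1-\frac{|s-t|}{M+1}\Big)_+\ \ge\ \frac14\Big(1-\frac{|s-t|}{M+1}\Big)_+\ \ge0 .$$
For every $j$,
$$\pi n\Delta\ge|Q_{\bar A}(X_j,X_j)-\mathbb EQ_{\bar A}(X_j,X_j)| .\tag{20}$$

We use the following consequence of hypercontractivity and Paley–Zygmund. There is an absolute constant $c_3>0$ such that every real polynomial $T$ of degree at most three in Gaussian variables satisfies
$$\mathbb P(T^2\ge\mathbb ET^2/2)\ge c_3 .\tag{21}$$

**A volatility process.** Let $K=M+1$ for $x_3$, and $K=n$ for $x_4$. Put
$$N_0=\max\{1,\lfloor n/(2K)\rfloor\},\qquad\pi_0=\frac{2\delta}{c_3\,pN_0}.$$
Define $u$ by $\Psi(u)=\pi_0$. For small $\delta_0$ we have $4\le u^2\le2L_n$. Set
$$S_t(g)=K^{-1/2}\sum_{l=0}^{K-1}g_{t-l},\qquad V_t=\exp\Big(\frac uqS_t(g)-\frac{u^2}{2q}\Big).$$
The variable $V_t$ is a product of $K$ independent lognormal factors, each of $L^q$ norm one. Hence $\|V_t\|_q=1$ and $\|D_{t-l}V_t\|_q\lesssim uK^{-1/2}\mathbf 1_{\{l<K\}}$.

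Consider the $N_0$ intervals $I$ of length $\lceil K/u^2\rceil$ ending at $n,\ n-2K,\ n-4K,\dots$. Different intervals involve disjoint sets of innovations. All correlations of $(S_t)$ are nonnegative, and within one interval they are at least $1-u^{-2}$.

It follows that the average of $S_t(g)$ over $I$ is at least $u-1/u$ with probability at least $\pi_0$. On that event, Jensen's inequality and the bound $\Psi(u)\gtrsim u^{-1}e^{-u^2/2}$ give
$$\sum_{t\in I}V_t\gtrsim Ku^{-2}e^{u^2/(2q)}\gtrsim Ku^{-3}\Big(\frac{np}{K\delta}\Big)^{1/q}.\tag{22}$$
By independence, (22) holds for some coordinate and some interval with probability at least $1-e^{-2\delta/c_3}\ge\delta/c_3$. We condition on the volatility processes of all coordinates and select such a coordinate and interval.

Put $S'_t=S_t(g')$ and $b=c\,u^{-1}K^{-1/2-\alpha}$, where $c>0$ is a small constant.

**The term $x_3$.** Let $S''_t=S_t(g'')$ and
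$$X_t=bV_t\,(S'_t\mathbf e_1+S''_t\mathbf e_2).$$
Then $d_l\lesssim buK^{-1/2}\mathbf 1_{\{l<K\}}$, so $\Phi\le1$ for small $c$. The $\mathbf e_1\otimes\mathbf e_2$ coefficient of $Q_{\bar A}(X,X)$ is
$$T=b^2\sum_{s,t}\bar a_{st}V_sV_tS'_sS''_t ,$$
and it has mean zero. Every term in the expansion of $\mathbb E[T^2\mid V]$ is nonnegative. Keeping only the terms with all four indices in $I$, and using (22), gives
$$\mathbb E[T^2\mid V]^{1/2}\gtrsim b^2\Big(\sum_{t\in I}V_t\Big)^2\gtrsim u^{-8}K^{1-2\alpha}\Big(\frac{np}{K\delta}\Big)^{2/q}\gtrsim n\,x_3 .$$
By (20) and (21), $\Delta\gtrsim x_3$ with probability at least $\delta$.

**The term $x_4$.** Now $K=n$. Let $Z_t=(M+1)^{-1/2}\sum_{l=0}^Mg''_{t-l}$ and
$$X_t=c\,g''_t\,\mathbf e_1+bV_tS'_tZ_t\,\mathbf e_2 .$$
Then
$$d_l\lesssim c\mathbf 1_{\{l=0\}}+bu\,n^{-1/2}\mathbf 1_{\{l<n\}}+b(M+1)^{-1/2}\mathbf 1_{\{l\le M\}},$$
so again $\Phi\le1$ for small $c$. The $\mathbf e_1\otimes\mathbf e_2$ coefficient of $Q_{\bar A}(X,X)$ is
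$$T=cb\sum_{s,t}\bar a_{st}\,g''_s\,V_tS'_tZ_t ,$$
and it has mean zero. We have $\mathbb E[T\mid V,g']=cb\sum_th_tV_tS'_t$, where $h_t=\sum_s\bar a_{st}\mathbb E(g''_sZ_t)\ge0$. For $t>M$, and in particular on $I$, we have $h_t\ge\sqrt{M+1}/8$. By Jensen's inequality and (22),
$$\mathbb E[T^2\mid V]^{1/2}\gtrsim b\sqrt m\sum_{t\in I}V_t\gtrsim u^{-4}\sqrt m\,n^{1/2-\alpha}(p/\delta)^{1/q}\gtrsim n\,x_4 .$$
By (20) and (21), $\Delta\gtrsim x_4$ with probability at least $\delta$. ∎
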